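\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem,xspace}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{question}{Question}
\newenvironment{clproof}{\begin{proof}[Proof of Claim]\renewcommand{\qedsymbol}{$\lrcorner$}}{\end{proof}}

\newcommand{\Oh}{\mathcal{O}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\rev}{\mathsf{rev}}
\newcommand{\Ramsey}{\mathsf{Ramsey}}
\newcommand{\bull}{\mathrm{bull}}
\newcommand{\MPHC}{\textsc{Max Partial $H$-Coloring}\xspace}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title{Finding large $H$-colorable subgraphs along a Gy\'arf\'as path}
\author{Claude}
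\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In \MPHC, a loopless graph $H$ is fixed, and the goal is to map as much as possible of an $n$-vertex graph $G$ homomorphically to $H$. Chudnovsky, King, Pilipczuk, Rz\k{a}\.zewski, and Spirkl gave algorithms for this problem whose running time is:
\begin{itemize}[nosep]
 \item polynomial, if $G$ excludes $P_5$ and a fixed threshold graph;
 \item polynomial, if $G$ excludes $P_5$ and the bull;
 \item $n^{\Oh(\omega(G))}$, if $G$ excludes $P_5$;
 \item $n^{\Oh(\omega(G)^3)}$, if $G$ excludes $P_6$ and the $1$-subdivided claw.
\end{itemize}
We obtain all four bounds from one algorithm, with a short proof whose only outside ingredient is Ramsey's theorem. The proof also gives the more general versions that these authors established for subclasses of $P_6$-free graphs, now with $P_6$ replaced by any fixed path. One further paragraph yields a polynomial-time algorithm for graphs excluding only the bull and the $1$-subdivided claw, which confirms a conjecture of Hodur, Pil\'sniak, Prorok, and Rz\k{a}\.zewski.
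\end{abstract}

\section{Introduction}\label{sec:intro}

Independent set and coloring problems are the usual test cases for how much an algorithm gains from a forbidden induced subgraph. A graph is \emph{$\mathcal F$-free} if none of its induced subgraphs is isomorphic to a member of $\mathcal F$. In $P_5$-free graphs, both \textsc{$k$-Coloring} for fixed $k$~\cite{HKLSS} and \textsc{Maximum Independent Set}~\cite{LVV} take polynomial time.

The \MPHC problem contains both of them. Here $H$ is a fixed graph without loops, each assignment of a vertex of $H$ to a vertex of the input graph $G$ has a revenue, and we seek a homomorphism of maximum total revenue from an induced subgraph of $G$ to $H$. The case $H=K_2$ captures \textsc{Odd Cycle Transversal}, which is $\mathsf{NP}$-hard in $P_6$-free graphs~\cite{DFJPPR}. The main theorem of Chudnovsky, King, Pilipczuk, Rz\k{a}\.zewski, and Spirkl~\cite{CKPRS} gives the following running times for \MPHC, where $n=|V(G)|$ and $\omega(G)$ is the clique number:
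\begin{enumerate}[label=(R\arabic*),nosep]
 \item\label{r:threshold} polynomial for $\{P_5,F\}$-free graphs, where $F$ is any fixed threshold graph;
 \item\label{r:bull} polynomial for $\{P_5,\bull\}$-free graphs;
 \item\label{r:P5} $n^{\Oh(\omega(G))}$ for $P_5$-free graphs; and
 \item\label{r:S3} $n^{\Oh(\omega(G)^3)}$ for $\{P_6,\text{$1$-subdivided claw}\}$-free graphs.
\end{enumerate}

\paragraph*{Our contribution.}
We give a short proof of a single statement that implies \ref{r:threshold}--\ref{r:S3}. It involves the following graphs.
\begin{itemize}[nosep]
 \item $S_t$ consists of $t$ paths $x-u_i-u_i'$ that share only the \emph{center} $x$. So $S_2=P_5$, and $S_3$ is the $1$-subdivided claw.
 \item $L_s$ arises from $S_s$ by turning $\{u_1',\ldots,u_s'\}$ into a clique.
 \item $T_0$ is the \emph{bull}: a triangle with pendant vertices attached to two of its corners. The graph $T_{k+1}$ arises from $T_k$ by adding two adjacent vertices $y,z$ and joining $z$ to all of $T_k$.
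\end{itemize}
Write $\Ramsey(s,t)\coloneqq\binom{s+t-2}{t-1}$.

\begin{theorem}\label{thm:main}
Fix a loopless graph $H$. There is an algorithm that, given positive integers $\ell,s,t$, solves \MPHC in $\{P_\ell,L_s,S_t\}$-free graphs. On inputs that are also $T_k$-free, it runs in time $n^{\Oh((k+1)\cdot\ell\cdot\Ramsey(s,t))}$.
\end{theorem}

The bull is $T_0$, every threshold graph is an induced subgraph of some $T_k$, and every graph $G$ is $T_{\omega(G)}$-free. So \ref{r:threshold}--\ref{r:S3} follow by choosing parameters. The same holds for their general forms, which are proved in~\cite{CKPRS} for $\ell=6$; see Corollary~\ref{cor:all}. We do not revisit the separate hardness result of~\cite{CKPRS} for graphs $H$ with loops.

Our proof uses the excluded path at just one point. Changing that step gives the following.

\begin{theorem}\label{thm:nopath}
For every fixed loopless graph $H$, \MPHC has a polynomial-time algorithm in $\{S_3,\bull\}$-free graphs.
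\end{theorem}

Let $\mathsf E$ be $S_3$ with one leaf deleted. Hodur, Pil\'sniak, Prorok, and Rz\k{a}\.zewski~\cite{HPPR} solved the problem for complete $H$ in $\{\mathsf E,\bull\}$-free graphs in time $n^{\Oh(\omega(G)\log n)}$, and conjectured that polynomial time suffices. Their conjecture is a special case of Theorem~\ref{thm:nopath}.

\paragraph*{Our techniques.}
We keep two ideas from~\cite{CKPRS}, and prove what we need of them. The first, which has its roots in the work of Ho\`ang et al.~\cite{HKLSS}, is that guessing a few colored neighbors of a vertex $z$ splits the problem into independent problems on the neighbors and on the non-neighbors of $z$. The second is the measure of progress: the neighborhood of a colored vertex loses a color, and for an edge $yz$, the set $N(z)\setminus N[y]$ excludes a smaller graph than $G$ does.

What we change is the choice of $z$. In Gy\'arf\'as' path argument~\cite{Gyarfas}, one maintains a set $C$ and an induced path that dominates the neighbors of $C$. We ask the path to dominate only the vertices that have both a neighbor and a non-neighbor in $C$, and we let it shrink as well as grow. We split along the next vertex $z$ of the path. The invariant always passes to the components formed by the non-neighbors of $z$ in $C$. In a bull-free graph it also passes to the components formed by the neighbors of $z$, directly from the definition of the bull. This produces $\Oh(n^2)$ sets, and we run a dynamic program over them.

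As a result, most of the proof in~\cite{CKPRS} can be dropped. We need neither the dominating structures in $P_6$-free graphs, called monitors, nor the four-part branching built on them, nor a separate recursion for each class. The saving is largest for~\ref{r:bull}. Its original proof adds a multicoloring variant of the problem, dynamic programming over the modular decomposition, an algorithm for cographs, and two external structure theorems on prime bull-free graphs. None of these is used here.

\paragraph*{Other related work.}
For $P_5$-free graphs, better running times than~\ref{r:P5} are now known. Agrawal et al.~\cite{ALLRSS} solved \textsc{Odd Cycle Transversal} in this class in polynomial time. Henderson et al.~\cite{HSSW} extended this to all complete graphs $H$, and Lokshtanov et al.~\cite{LRSSZ} to all loopless $H$, in both cases with vertex weights and lists. In that setting the latter result implies \ref{r:threshold}--\ref{r:P5}, and we do not recover it. However, these extensions combine branching in the style of~\cite{CKPRS} with a construction of candidate components, and then call the independent set algorithm of~\cite{LVV}, which rests on the theory of potential maximal cliques. They also do not cover~\ref{r:S3}.

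Brettell et al.~\cite{BHMP} bounded the mim-width of $\{P_\ell,S_t\}$-free graphs in terms of the clique number. This gives running time $n^{f(\omega(G))}$, but with a superpolynomial $f$, so it implies none of \ref{r:threshold}--\ref{r:S3}. We count the states of our dynamic program by representing neighborhoods across a cut by small sets, as is done in algorithms for mim-width~\cite{BV,BTV}. The algorithm of Hodur et al.~\cite{HPPR} also combines the branching of~\cite{CKPRS} with a Gy\'arf\'as path; there the path provides a balanced separator.

\paragraph*{Organization.}
Section~\ref{sec:prelims} fixes notation. Section~\ref{sec:guards} constructs the family of sets, and Section~\ref{sec:branching} gives the dynamic program. Theorem~\ref{thm:main} and its consequences are derived in Section~\ref{sec:exhaustive}, and Theorem~\ref{thm:nopath} in Section~\ref{sec:nopath}. Section~\ref{sec:open} states an open question.

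\section{Preliminaries}\label{sec:prelims}

\paragraph*{Graphs.}
Graphs are finite and simple, and $P_\ell$ is the path with $\ell$ vertices. We write $N(v)$ and $N[v]$ for the open and closed neighborhoods of $v$ in $G$, and put $N(S)\coloneqq\bigcup_{v\in S}N(v)$. The \emph{components} of a set $C\subseteq V(G)$ are the vertex sets of the connected components of $G[C]$, and $C$ is \emph{connected} if $G[C]$ is.

A vertex $v\notin C$ is \emph{complete} to $C$ if $C\subseteq N(v)$, \emph{anti-complete} to $C$ if $C\cap N(v)=\emptyset$, and \emph{mixed} on $C$ otherwise. These terms apply only to vertices outside $C$. A \emph{module} is a set on which no vertex is mixed. If $v$ is mixed on a connected set $C$, then some edge joins $C\cap N(v)$ to $C\setminus N(v)$, so there is an induced path $v-u-u'$ with $u,u'\in C$.

We use Ramsey's theorem in the form of Erd\H{o}s and Szekeres~\cite{ES}: among any $\Ramsey(s,t)$ vertices of a graph, $s$ are pairwise adjacent or $t$ are pairwise non-adjacent.

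\paragraph*{$H$-colorings.}
Throughout, $H$ is a fixed loopless graph with $h$ vertices, called \emph{colors}. Constants in the $\Oh(\cdot)$ notation may depend on $H$. A \emph{pair} is an element of $V(G)\times V(H)$. Two pairs $(u,a)$ and $(v,b)$ \emph{conflict} if $u=v$, or if $uv\in E(G)$ and $ab\notin E(H)$. A \emph{solution} is a set of pairs in which no two distinct pairs conflict. Thus solutions are exactly the homomorphisms from induced subgraphs of $G$ to $H$. As $H$ has no loops, the vertices that receive the same color in a solution are pairwise non-adjacent.

\begin{center}
\fbox{\begin{minipage}{0.95\textwidth}
\MPHC\\
\textbf{Input:} A graph $G$ and revenues $\rev\colon V(G)\times V(H)\to\mathbb R$\\
\textbf{Output:} A solution $\phi$ for which $\rev(\phi)\coloneqq\sum_{(v,a)\in\phi}\rev(v,a)$ is largest
\end{minipage}}
\end{center}

For sets of pairs $U,Z$ and a set $C\subseteq V(G)$, we use the following notation:
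\begin{itemize}[nosep]
 \item $U[C]\coloneqq U\cap(C\times V(H))$;
 \item $U\ominus Z$ is the set of pairs of $U$ that conflict with no pair of $Z$;
 \item $\OPT(U)$ is the largest revenue of a solution, possibly empty, contained in $U$.
\end{itemize}
Pairs in different components of $C$ do not conflict, so
\begin{equation}\label{eq:components}
 \OPT(U[C])=\sum_{D\text{ a component of }C}\OPT(U[D]).
\end{equation}
We will compute $\OPT(U)$ for any given $U$; the problem itself is the case $U=V(G)\times V(H)$. All our recurrences combine solutions by taking unions, so an optimum solution can be stored along with each value. Adding or comparing revenues counts as one step.

\section{Guards}\label{sec:guards}

In this section $G$ is an arbitrary graph. The invariant that we maintain is the following.

\begin{definition}
A \emph{guard} of a set $C\subseteq V(G)$ is an induced path $P$, possibly empty, such that every vertex of $P$ is anti-complete to $C$, and every vertex mixed on $C$ has a neighbor on $P$.
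\end{definition}

\begin{lemma}\label{lem:guard}
Given a set $C$ that is not a module and a guard of $C$, one can find in polynomial time an edge $yz$ with $y$ anti-complete to $C$ and $z$ mixed on $C$, together with:
\begin{enumerate}[label=(G\arabic*),nosep]
 \item\label{g:far} a guard of each component of $C\setminus N(z)$; and
 \item\label{g:near} if $G$ is bull-free, a guard of each component of $C\cap N(z)$. In this case no vertex of $C$ is mixed on such a component.
\end{enumerate}
\end{lemma}
\begin{proof}
Delete the last vertex of the guard for as long as the result is still a guard. The final path $P$ is nonempty, because $C$ is not a module. Its last vertex $y$ cannot be deleted, so some vertex $z$ mixed on $C$ has $y$ as its only neighbor on $P$. Appending $z$ to $P$ gives an induced path $Pz$. Note that a vertex outside $C$ that is mixed on a subset of $C$ is mixed on $C$, and so has a neighbor on $P$. Hence only the vertices of $C$ need to be checked below.

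Let $D$ be a component of $C\setminus N(z)$. The vertices of $Pz$ are anti-complete to $D$, and every vertex of $C\setminus D$ with a neighbor in $D$ is adjacent to $z$. So $Pz$ is a guard of $D$.

Let $D$ be a component of $C\cap N(z)$, and suppose that $v\in C$ is mixed on $D$. Then $v\notin N(z)$. Take an induced path $v-u-u'$ with $u,u'\in D$. The triangle $zuu'$, with $y$ attached to $z$ and $v$ attached to $u$, is an induced bull. So if $G$ is bull-free, then there is no such $v$, and $P$ is a guard of~$D$.
\end{proof}

Iterating Lemma~\ref{lem:guard} gives the sets on which we will work.

\begin{lemma}\label{lem:pieces}
In polynomial time one can compute $\Oh(n^2)$ subsets of $V(G)$, called \emph{pieces}, and a guard of each, so that:
\begin{enumerate}[label=(P\arabic*),nosep]
 \item\label{p:top} $V(G)$ is a piece, and all other pieces are connected;
 \item\label{p:module} if a piece $C$ is a module and $x\in C$, then the components of $C\setminus N[x]$ are pieces; and
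 \item\label{p:split} if a piece $C$ is not a module, then it comes with an edge $yz$ as in Lemma~\ref{lem:guard}, and the components that receive guards in that lemma are pieces.
\end{enumerate}
\end{lemma}
\begin{proof}
Take $V(G)$, with the empty guard. For each vertex $x$, take the components of $V(G)\setminus N[x]$, each guarded by the one-vertex path $x$. Whenever a set that we take is not a module, apply Lemma~\ref{lem:guard} to it and take the resulting guarded components too. These are disjoint proper subsets of that set. So the sets descending from one vertex $x$ form a laminar family, and there are at most $2n$ of them. If a set arises for several $x$, keep the guard and the edge from any one occurrence.

Properties \ref{p:top} and \ref{p:split} hold by construction. In \ref{p:module}, every vertex outside $C$ with a neighbor in $C$ is adjacent to $x$. So the components of $C\setminus N[x]$ are components of $V(G)\setminus N[x]$.
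\end{proof}

\section{Branching}\label{sec:branching}

The next lemma reduces an instance to simpler instances of two kinds. We write $r\coloneqq\Ramsey(s,t)$.

\begin{lemma}\label{lem:main}
Given $\ell,s,t$, a $\{P_\ell,L_s,S_t\}$-free graph $G$ with revenues, and a set of pairs $U$, one can compute $\OPT(U)$ in $n^{\Oh(\ell r)}$ steps, where a step may be a query for $\OPT(U')$ with $U'\subseteq U$ such that:
\begin{enumerate}[label=(Q\arabic*),nosep]
 \item\label{q:color} some color occurs in $U$ but not in $U'$; or
 \item\label{q:edge} $U'\subseteq U[N(z)\setminus N[y]]$ for an edge $yz$ of $G$, supplied with the query.
\end{enumerate}
If $G$ is bull-free, then only queries of type~\ref{q:color} are made.
\end{lemma}

We prove three claims and then describe the algorithm. The first claim and its proof are due to Chudnovsky et al.~\cite{CKPRS}. The second is a two-part form of their branching; a similar way of pruning lists appears in~\cite{LRSSZ}.

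\begin{claim}\label{cl:witness}
Let $z\in V(G)$, and let $\phi$ be a solution that colors only neighbors of $z$. There is $\psi\subseteq\phi$ with $|\psi|\leq hr$ such that every pair $(v,b)$ with $v\notin N[z]$ that conflicts with a pair of $\phi$ also conflicts with a pair of $\psi$.
\end{claim}
\begin{clproof}
For a color $a$, let $I_a$ be the independent set of vertices colored $a$ by $\phi$. Choose a minimal $J_a\subseteq I_a$ with $N(J_a)\setminus N[z]=N(I_a)\setminus N[z]$. By minimality, for each $u\in J_a$ there is a vertex $u'\notin N[z]$ whose only neighbor in $J_a$ is $u$. If $|J_a|\geq r$, then $s$ of the vertices $u'$ are pairwise adjacent or $t$ of them are pairwise non-adjacent. Together with their neighbors in $J_a$ and with $z$, they induce $L_s$ or $S_t$. Hence $|J_a|<r$, and $\psi\coloneqq\bigcup_a J_a\times\{a\}$ is as required.
\end{clproof}

\begin{claim}\label{cl:split}
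Let $z\in V(G)$, $A\subseteq N(z)$, $B\subseteq V(G)\setminus N[z]$, and $W\subseteq(A\cup B)\times V(H)$. Then
\[
 \OPT(W)=\max_\psi\ \bigl(\OPT(W_A^\psi)+\OPT(W_B^\psi)\bigr),
\]
where $\psi$ ranges over the solutions of size at most $hr$ contained in $W[A]$, and
\[
 W_B^\psi\coloneqq W[B]\ominus\psi,\qquad W_A^\psi\coloneqq W[A]\ominus W_B^\psi.
\]
\end{claim}
\begin{clproof}
No pair of $W_A^\psi$ conflicts with a pair of $W_B^\psi$, which proves ``$\geq$''. Conversely, let $\phi\subseteq W$ be an optimum solution, and obtain $\psi$ by applying Claim~\ref{cl:witness} to $\phi[A]$. Since $\psi\subseteq\phi[A]$, we have $\phi[B]\subseteq W_B^\psi$. The pairs of $W_B^\psi$ have no conflict with $\psi$, and hence none with $\phi[A]$. So $\phi[A]\subseteq W_A^\psi$.
\end{clproof}

Compute the pieces of Lemma~\ref{lem:pieces}. A \emph{state} of a piece $C$ is a set of the form $U[C]\ominus\phi$, where $\phi$ is a solution with $\phi[C]=\emptyset$. It records what remains available on $C$ after some vertices outside $C$ have been colored. Coloring further vertices leads to states again:
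\begin{enumerate}[label=($\star$)]
 \item\label{closure} If $W$ is a state of $C$, $D\subseteq C$ is a piece, and $\psi\subseteq W$ is a solution with $\psi[D]=\emptyset$, then $W[D]\ominus\psi$ is a state of $D$.
\end{enumerate}
Indeed, if $W=U[C]\ominus\phi$, then $\phi\cup\psi$ is a solution and $W[D]\ominus\psi=U[D]\ominus(\phi\cup\psi)$.

\begin{claim}\label{cl:states}
Each piece $C$ has $n^{\Oh(\ell r)}$ states, and they can be listed in time $n^{\Oh(\ell r)}$.
\end{claim}
\begin{clproof}
Let $X$ be the vertex set of the guard of $C$. Then $|X|<\ell$, the vertices of $X$ are anti-complete to $C$, and every vertex mixed on $C$ has a neighbor in $X$.

Consider a state $U[C]\ominus\phi$. For each $p\in X$, keep the at most $hr$ pairs that Claim~\ref{cl:witness} gives for $p$ and $\phi[N(p)]$. For each color $a$, also keep one pair $(u,a)\in\phi$ with $u$ complete to $C$, if there is one. Let $\psi\subseteq\phi$ be the set of kept pairs. A vertex colored by $\phi$ that has a neighbor in $C$ is complete to $C$ or lies in $N(p)$ for some $p\in X$, and $C\cap N[p]=\emptyset$ for all $p\in X$. Therefore $U[C]\ominus\psi=U[C]\ominus\phi$. Since $|\psi|\leq|X|hr+h\leq\ell hr$, it suffices to try all solutions of at most this size that avoid $C$.
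\end{clproof}

\begin{proof}[Proof of Lemma~\ref{lem:main}]
We fill in a table with the values $\OPT(W)$ for all states $W$ of all pieces $C$, in order of increasing $|C|$. This suffices, because $U$ is a state of the piece $V(G)$.

\medskip\noindent\emph{Case 1: $C$ is a module.}
The value $\OPT(W)$ is the maximum of $0$ and the numbers
\[
 \rev(x,a)+\OPT(W\ominus\{(x,a)\})\qquad\text{for }(x,a)\in W.
\]
Fix $(x,a)$, and apply Claim~\ref{cl:split} to the set $Y\coloneqq W\ominus\{(x,a)\}$ with $z=x$, $A=C\cap N(x)$, and $B=C\setminus N[x]$. For each $\psi$ we need two values. The color $a$ does not occur in $Y[A]$, so $\OPT(Y_A^\psi)$ is a query of type~\ref{q:color}. Each component $D$ of $B$ is a smaller piece by~\ref{p:module}, and $Y_B^\psi[D]=W[D]\ominus(\psi\cup\{(x,a)\})$ is a state of $D$ by~\ref{closure}. So by~\eqref{eq:components}, $\OPT(Y_B^\psi)$ is a sum of table entries.

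\medskip\noindent\emph{Case 2: $C$ is not a module.}
Let $yz$ be the edge from~\ref{p:split}. Apply Claim~\ref{cl:split} to $W$ with $A=C\cap N(z)$ and $B=C\setminus N(z)$, and fix $\psi$. The components of $B$ are smaller pieces, so by~\ref{closure} and~\eqref{eq:components}, $\OPT(W_B^\psi)$ is again a sum of table entries. We have $A\subseteq N(z)\setminus N[y]$, so if $G$ contains an induced bull, we obtain $\OPT(W_A^\psi)$ by a query of type~\ref{q:edge}.

Suppose that $G$ is bull-free. By~\eqref{eq:components}, it is enough to find $\OPT(W_A^\psi[D])$ for each component $D$ of $A$, and $D$ is a smaller piece by~\ref{p:split}. If $W_A^\psi[D]=W[D]$, then this set is a state of $D$ by~\ref{closure}, and its value is in the table. Otherwise some $(u,a)\in W[D]$ conflicts with some $(v,b)\in W_B^\psi$, that is, $uv\in E(G)$ and $ab\notin E(H)$. By~\ref{g:near}, $v$ is complete to $D$. So $(v,b)$ conflicts with all of $D\times\{a\}$. Hence the color $a$ does not occur in $W_A^\psi[D]$, and we make a query of type~\ref{q:color}.

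\medskip
By Claim~\ref{cl:states}, the table has $n^{\Oh(\ell r)}$ entries. For each of them we try at most $hn$ pairs $(x,a)$ and $n^{\Oh(r)}$ solutions $\psi$, which gives the stated bound.
\end{proof}

\section{Exhaustive branching}\label{sec:exhaustive}

It remains to answer the queries recursively.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Run the algorithm of Lemma~\ref{lem:main}. Answer a query of type~\ref{q:color} by a recursive call on the same graph, and a query of type~\ref{q:edge} by a recursive call on $G'\coloneqq G[N(z)\setminus N[y]]$.

No call introduces a color, so each branch of the recursion has at most $h$ calls of the first type. If a $T_k$-free graph $G$ makes a call of the second type, then $G$ contains a bull, so $k\geq1$. Moreover, $G'$ is $T_{k-1}$-free, since an induced $T_{k-1}$ in $G'$ would form an induced $T_k$ with $y$ and $z$. So each branch has at most $k$ calls of the second type. The total time is thus $\bigl(n^{\Oh(\ell r)}\bigr)^{h+k+1}=n^{\Oh((k+1)\ell r)}$.
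\end{proof}

Recall that a \emph{threshold graph} consists of a clique $K$ and an independent set $I$ whose vertices have neighborhoods forming a chain under inclusion.

\begin{corollary}\label{cor:all}
Fix a loopless graph $H$, positive integers $\ell,s,t$, and a threshold graph $F$. Then \MPHC has algorithms with the following running times:
\begin{enumerate}[label=(\alph*),nosep]
 \item\label{c:threshold} polynomial for $\{P_\ell,L_s,S_t,F\}$-free graphs;
 \item\label{c:bull} polynomial for $\{P_\ell,S_t,\bull\}$-free graphs;
 \item\label{c:omega} $n^{\Oh(\omega(G))}$ for $\{P_\ell,L_s,S_t\}$-free graphs;
 \item\label{c:omegat} $n^{\Oh(\omega(G)^t)}$ for $\{P_\ell,S_t\}$-free graphs.
\end{enumerate}
In particular, \ref{r:threshold}--\ref{r:S3} hold.
\end{corollary}
\begin{proof}
Each part is an application of Theorem~\ref{thm:main}.

For~\ref{c:threshold}, note that a nonempty threshold graph has an isolated or a universal vertex. This is clear if $I=\emptyset$; otherwise, a vertex of $I$ with the smallest neighborhood is isolated or has a universal neighbor. Such a vertex can play the role of $y$ or $z$ in the definition of $T_{k+1}$. So by induction, $F$ is an induced subgraph of $T_{|V(F)|}$, and we take $k=|V(F)|$.

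For~\ref{c:bull}, take $k=0$ and $s=3$, as $u_1,u_2,u_1',u_2',u_3'$ induce a bull in $L_3$.

For~\ref{c:omega}, take $k=\omega(G)$, as $T_k$ has a clique on $k+3$ vertices.

For~\ref{c:omegat}, compute $\omega(G)$ by brute force in time $n^{\Oh(\omega(G))}$, and take $k=\omega(G)$ and $s=\omega(G)+1$. Then $G$ is $L_s$-free and $\Ramsey(s,t)=\Oh(\omega(G)^{t-1})$.

Finally, $S_2=P_5$, and $u_3-x-u_1-u_1'-u_2'$ is an induced path in $L_3$. So $P_5$-free graphs are $\{P_5,L_3,S_2\}$-free, and \ref{c:threshold}--\ref{c:omega} give \ref{r:threshold}--\ref{r:P5}. Part~\ref{c:omegat} with $\ell=6$ and $t=3$ is~\ref{r:S3}.
\end{proof}

The subexponential bounds of~\cite{CKPRS} follow from their observation that a solution colors at most $h$ vertices of any clique.

\begin{corollary}
For fixed $H,\ell,s,t$, \MPHC can be solved in time $n^{\Oh(\sqrt n)}$ if $G$ is $\{P_\ell,L_s,S_t\}$-free, and in time $n^{\Oh(n^{t/(t+1)})}$ if $G$ is $\{P_\ell,S_t\}$-free.
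\end{corollary}
\begin{proof}
Let $\alpha=1$ in the first case and $\alpha=t$ in the second, and put $\tau\coloneqq\lceil n^{1/(\alpha+1)}\rceil$. In time $n^{\Oh(\tau)}$, find a maximal family of disjoint cliques of size $\tau$, and let $K$ be its union. A solution colors at most $hn/\tau$ vertices of $K$. Try all $n^{\Oh(n/\tau)}$ possibilities $\psi$ for its part on $K$, and for each of them solve the problem on $G-K$ using the pairs that have no conflict with $\psi$. As $\omega(G-K)<\tau$, this takes time $n^{\Oh(\tau^\alpha)}$ by Corollary~\ref{cor:all}. The total is $n^{\Oh(n^{\alpha/(\alpha+1)})}$.
\end{proof}

\section{Excluding a bull and a subdivided claw}\label{sec:nopath}

In an $\{S_3,\bull\}$-free graph a guard may be long, but only its ends matter.

\begin{lemma}\label{lem:ends}
Let $G$ be $\{S_3,\bull\}$-free, and let $p_1-\cdots-p_m$ be a guard of a connected set $C$. Then every vertex mixed on $C$ has a neighbor in $X\coloneqq\{p_i\colon i\leq2\text{ or }i\geq m-1\}$.
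\end{lemma}
\begin{proof}
Suppose that $v$ is mixed on $C$ and has no neighbor in $X$. Let $p_i$ and $p_j$ be its first and last neighbors on the guard, so $3\leq i\leq j\leq m-2$. Take an induced path $v-u-u'$ with $u,u'\in C$. If $j=i$, then $\{p_{i-2},\ldots,p_{i+2},v,u\}$ induces $S_3$ with center $p_i$. If $j=i+1$, then $\{p_{i-1},p_i,p_j,p_{j+1},v\}$ induces a bull. If $j\geq i+2$, then $\{p_{i-1},p_i,p_j,p_{j+1},v,u,u'\}$ induces $S_3$ with center $v$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:nopath}]
The graph $G$ is $\{L_3,S_3\}$-free. In the proof of Lemma~\ref{lem:main}, $P_\ell$-freeness served only to bound the size of the set $X$ in Claim~\ref{cl:states}. For the piece $V(G)$ we can take $X=\emptyset$. Every other piece is connected, so Lemma~\ref{lem:ends} provides a suitable $X$ of size at most $4$. Hence the conclusion of Lemma~\ref{lem:main} holds for $G$ with $\ell=5$ and $s=t=3$. All queries have type~\ref{q:color}, so answering them recursively gives depth at most $h$ and polynomial total time.
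\end{proof}

\section{Open problems}\label{sec:open}

The parameter $k$ enters Theorem~\ref{thm:main} only through queries of type~\ref{q:edge}. For $P_5$-free graphs, with vertex weights and lists, the dependence on $k$ can be removed by other methods~\cite{LRSSZ}.

\begin{question}
For fixed $\ell,s,t$ and loopless $H$, does \MPHC have a polynomial-time algorithm in $\{P_\ell,L_s,S_t\}$-free graphs?
\end{question}

A positive answer by the present methods would in particular solve \textsc{Maximum Independent Set} in $P_5$-free graphs without potential maximal cliques.

\begin{thebibliography}{99}\small

\bibitem{ALLRSS} A.~Agrawal, P.~T. Lima, D.~Lokshtanov, P.~Rz\k{a}\.zewski, S.~Saurabh, and R.~Sharma. Odd Cycle Transversal on $P_5$-free graphs in polynomial time. \emph{ACM Trans. Algorithms}, 21(2), article~16, 2025.

\bibitem{BV} R.~Belmonte and M.~Vatshelle. Graph classes with structured neighborhoods and algorithmic applications. \emph{Theoret. Comput. Sci.}, 511:54--65, 2013.

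\bibitem{BHMP} N.~Brettell, J.~Horsfield, A.~Munaro, and D.~Paulusma. List $k$-colouring $P_t$-free graphs: a mim-width perspective. arXiv:2008.01590, 2020.

\bibitem{BTV} B.-M. Bui-Xuan, J.~A. Telle, and M.~Vatshelle. Fast dynamic programming for locally checkable vertex subset and vertex partitioning problems. \emph{Theoret. Comput. Sci.}, 511:66--76, 2013.

\bibitem{CKPRS} M.~Chudnovsky, J.~King, Mi.~Pilipczuk, P.~Rz\k{a}\.zewski, and S.~Spirkl. Finding large $H$-colorable subgraphs in hereditary graph classes. \emph{SIAM J. Discrete Math.}, 35(4), 2021. arXiv:2004.09425.

\bibitem{DFJPPR} K.~K. Dabrowski, C.~Feghali, M.~Johnson, G.~Paesani, D.~Paulusma, and P.~Rz\k{a}\.zewski. On cycle transversals and their connected variants in the absence of a small linear forest. \emph{Algorithmica}, 82, 2020.

\bibitem{ES} P.~Erd\H{o}s and G.~Szekeres. A combinatorial problem in geometry. \emph{Compositio Math.}, 2:463--470, 1935.

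\bibitem{Gyarfas} A.~Gy\'arf\'as. Problems from the world surrounding perfect graphs. \emph{Zastos. Mat.}, 19:413--441, 1987.

\bibitem{HSSW} C.~Henderson, E.~Smith-Roberge, S.~Spirkl, and R.~Whitman. Maximum $k$-colourable induced subgraphs in $(P_5+rK_1)$-free graphs. arXiv:2410.08077, 2024.

\bibitem{HKLSS} C.~T. Ho\`ang, M.~Kami\'nski, V.~Lozin, J.~Sawada, and X.~Shu. Deciding $k$-colorability of $P_5$-free graphs in polynomial time. \emph{Algorithmica}, 57(1):74--81, 2010.

\bibitem{HPPR} N.~Hodur, M.~Pil\'sniak, M.~Prorok, and P.~Rz\k{a}\.zewski. Finding large $k$-colorable induced subgraphs in (bull, chair)-free and (bull,E)-free graphs. arXiv:2504.04984, 2025.

\bibitem{LRSSZ} D.~Lokshtanov, P.~Rz\k{a}\.zewski, S.~Saurabh, R.~Sharma, and M.~Zehavi. Maximum Partial List $H$-Coloring on $P_5$-free graphs in polynomial time. arXiv:2410.21569, 2024.

\bibitem{LVV} D.~Lokshtanov, M.~Vatshelle, and Y.~Villanger. Independent set in $P_5$-free graphs in polynomial time. In \emph{Proc. SODA 2014}, pages 570--581.

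\end{thebibliography}

\end{document}
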